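\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=*,itemsep=0.5ex,topsep=0.5ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}

\title{Singularities of HKT Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E30, 53C26, 35K96}
\keywords{HKT geometry, HKT Ricci flow, quaternionic Monge-Amp\`ere equation, Hopf manifold}

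\begin{document}

\begin{abstract}
We show that the maximal existence time conjecture for HKT Ricci flow fails in every quaternionic dimension $n\geq 2$. The counterexamples are diagonal quaternionic Hopf manifolds, where singularities form arbitrarily early within a fixed cohomology class. On the same manifolds the quaternionic Monge-Amp\`ere equation has no smooth solution for certain smooth data. For weights $(1,k,\dots,k)$ we find the exact threshold: the conjecture holds if and only if $k\leq 2+\frac1{n-1}$. Finally we prove the conjecture, together with that of Alesker-Verbitsky, when the Obata holonomy is block triangular with compact diagonal blocks, and in particular on all HKT nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

HyperK\"ahler metrics with torsion (HKT metrics), which go back to Howe and Papadopoulos \cite{HP}, play the role of K\"ahler metrics in hypercomplex geometry. They are locally given by a potential \cite{BaS}, so the analogues of the Calabi problem and of K\"ahler-Ricci flow are scalar equations. On a compact HKT manifold $(M^{4n},I,J,K,\Omega)$, the first of these asks, for given $F\in C^\infty(M)$, for a function $\varphi$ and a constant $b$ with
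\begin{equation}\label{f:qMA}
(\Omega-\del\del_J\varphi)^n=e^{F+b}\,\Omega^n,\qquad \Omega-\del\del_J\varphi>0 .
\end{equation}
Alesker and Verbitsky \cite{AV} conjectured that a smooth solution exists when the canonical bundle is holomorphically trivial, and the problem has since been studied without this hypothesis (cf.\ \cite{AS,Sro,GV}). The second is the flow
\begin{equation}\label{f:flow}
\frac{\del}{\del t}\Omega=\del_J\alpha,
\end{equation}
where $\alpha$ is the $(1,0)$-part of the Obata connection form on the canonical bundle. It was introduced by Bedulli, Gentili and Vezzoni \cite{BGV}. Brienza and Streets \cite{BS} identified it as a Hermitian curvature flow, named it \emph{HKT Ricci flow}, and proposed the following version of the Tian-Zhang theorem \cite{TZ}. Here $\mathcal P$ is the cone of quaternionic Bott-Chern classes of HKT forms.

\begin{conj}[{\cite[Conjecture 1.3]{BS}, cf.\ \cite[Conjecture 5.1]{BGV}}]\label{c:cone}
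On a compact HKT manifold, the maximal existence time $\tau$ of the solution to \eqref{f:flow} starting at $\Omega_0$ equals
\[
\tau^*:=\sup\{t\geq0\ |\ [\Omega_0]_{qBC}-t\,c_1^{qBC}\in\mathcal P\}.
\]
\end{conj}

\noindent The conjecture is known on hyperK\"ahler backgrounds \cite{BGV} and for $n=1$ \cite{BS}. In general it holds under an a priori bound on the metric or on its torsion \cite[Theorem 1.4]{BS}. Recently Gentili and Vezzoni \cite{GV} proved it on locally conformally hyperK\"ahler manifolds. They also solved \eqref{f:qMA} there, extending the theorems of Alesker \cite{Ale} and Dinew-Sroka \cite{DS}.

Our main result is that both problems have a negative answer in general. Fix $a>0$ and real weights $1=k_1\leq k_2\leq\dots\leq k_n$, and consider the \emph{diagonal Hopf manifold}
\[
M_k=(\HH^n\setminus\{0\})/\langle\gamma\rangle,\qquad \gamma(q_1,\dots,q_n)=(e^{k_1a}q_1,\dots,e^{k_na}q_n).
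\]
It carries HKT metrics for all weights (Lemma \ref{l:N}).

\begin{thm}\label{t:counter}
Let $n\geq2$ and suppose that $k_1+\dots+k_n>2n$.
\begin{enumerate}
\item For every $\epsilon>0$, every class in the cone $\mathcal P$ of $M_k$ contains an HKT form for which $\tau<\epsilon\,\tau^*$.
\item For every HKT form $\Omega$ on $M_k$ there is $F\in C^\infty(M_k)$ such that \eqref{f:qMA} has no smooth solution $(\varphi,b)$.
\end{enumerate}
\end{thm}

\noindent Thus Conjecture \ref{c:cone} is false in every dimension in which it was open, for instance on the quotient of $\HH^2\setminus\{0\}$ by $\mathrm{diag}(2,16)$. In particular the additional bounds in \cite[Theorem 1.4]{BS} cannot be dropped. The obstruction comes from the Hopf surface $\{q_2=\dots=q_n=0\}$, whose normal directions are strongly stretched by the holonomy. We use this to build a barrier which forces a singularity similar to Pogorelov's \cite{Pog}. The barrier involves the function $-|y|^{-\beta}$, $0<\beta<2$, which is quaternionic plurisubharmonic and bounded above, and has no complex counterpart.

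The condition on the weights reflects a true change of behaviour.

\begin{thm}\label{t:hopf}
Let $n\geq 2$ and suppose that $\sum_j\max\{k_j-2,0\}\leq1$. Then $\tau=\tau^*$ for every HKT metric on $M_k$.
\end{thm}

\noindent The manifold $M_k$ is locally conformally hyperK\"ahler only when all weights equal $1$, which is the case contained in \cite{GV}. Together the two theorems give a sharp criterion.

\begin{cor}
Suppose $n\geq 2$, and that $k_2\geq2$ or $k_2=k_n$. Then Conjecture \ref{c:cone} holds for all HKT metrics on $M_k$ if and only if $k_1+\dots+k_n\leq2n$. For $n=2$ this covers all weights, and the condition is $k_2\leq3$.
\end{cor}

When the holonomy does not stretch exponentially, our second order estimate applies without any flatness assumption.

\begin{thm}\label{t:triangular}
Let $M$ be a compact HKT manifold. Suppose there are quaternionic subbundles $0=\mathcal F_0\subset\mathcal F_1\subset\dots\subset\mathcal F_r=TM$, preserved by the Obata connection, such that each $\mathcal F_i/\mathcal F_{i-1}$ has a parallel hyperHermitian metric. Then for every HKT form on $M$:
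\begin{enumerate}
\item Equation \eqref{f:qMA} has a smooth solution for every $F\in C^\infty(M)$.
\item HKT Ricci flow exists on $[0,\infty)$ and converges smoothly to a balanced HKT metric.
\end{enumerate}
The hypothesis holds on every nilmanifold with a left-invariant hypercomplex structure admitting an HKT metric.
\end{thm}

\noindent The case $r=1$ is that of \cite{DS,BGV}. On nilmanifolds, smooth solutions were known for data with symmetry (cf.\ \cite{GVnil}). Gentili, Trusiani and Vezzoni \cite{GTV} constructed continuous solutions on all locally flat HKT manifolds with trivial canonical bundle.

We leave two questions open. The manifolds $M_k$ have $c_1^{qBC}>0$, so Theorem \ref{t:counter} does not contradict the Alesker-Verbitsky conjecture in its original form, and we do not settle that conjecture beyond Theorem \ref{t:triangular}. Also, for $n\geq3$ and $k_2<2$ there are weights covered by neither Theorem \ref{t:counter} nor Theorem \ref{t:hopf}.

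\section{HKT geometry}

We begin by rewriting both equations in terms of the Obata connection and stating the estimates we take from the literature. We then describe the HKT metrics on $M_k$.

\subsection{Conventions}

Let $\nabla$ be the Obata connection of a connected hypercomplex manifold, and for a tangent vector $V$ put $(V_0,V_1,V_2,V_3)=(V,IV,JV,KV)$. In place of $(2,0)$-forms we use the corresponding symmetric $2$-tensors, which are invariant under $I,J,K$.
\begin{enumerate}
\item The \emph{quaternionic Hessian} is $\Hs f(V,V)=\frac14\sum_\mu\nabla^2f(V_\mu,V_\mu)$, and $f$ is \emph{plurisubharmonic} if $\Hs f\geq0$. A hyperHermitian metric is HKT if and only if it is locally of the form $\Hs u$ \cite{BaS}.
\item We set $\tr_gA=\frac14\operatorname{trace}(g^{-1}A)$ and $D(g)=(\det g)^{1/4}$, using the real trace and determinant. On $\HH^n$ the determinant is taken in the standard frame. Then $\Omega^n/\Omega_0^n=D(g)/D(g_0)$, and $\log D$ is increasing and concave, with differential $\tr_g$.
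\item We set $\Delta_gf=\tr_g\Hs f$ and $\square=\del_t-\Delta_{g_t}$. The Euclidean Laplacian is $\Delta$.
\item The form $\theta=\alpha+\bar\alpha$ is given by $\theta(X)=\tr_g\nabla_Xg$. For HKT metrics it is the Lee form. We set
\[
\Rc(g)(V,V)=\tfrac14\sum_\mu(\nabla_{V_\mu}\theta)(V_\mu).
\]
Thus $\Rc(g)-\Rc(g_0)=\Hs\log\big(D(g)/D(g_0)\big)$, and on $\HH^n$ we have $\Rc(g)=\Hs\log D(g)$.
\end{enumerate}
The Chern-Ricci form of an HKT metric is $d(I\theta)$. Expanding it with the torsion-free connection $\nabla$ shows that, in the conventions of \cite{BS}, the form $\del_J\alpha$ corresponds to $2\Rc(g)$. Likewise $-\del\del_Jf$ corresponds to $2\Hs f$. We rescale $\varphi$ and $t$ by this factor, which affects none of our statements. Then \eqref{f:qMA} and \eqref{f:flow} read
\[
D(g+\Hs\varphi)=e^{F+b}D(g),\qquad\qquad \del_tg=\Rc(g),
\]
and $\tau^*$ is the supremum of those $t$ for which $g_0+t\Rc(g_0)+\Hs\psi>0$ for some function $\psi$. Clearly $\tau\leq\tau^*$.

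\subsection{Known estimates}

\begin{thm}\label{t:known}
Let $(M,g_0)$ be a compact HKT manifold.
\begin{enumerate}
\item \textup{(\cite{AS,Sro})} If $g_0+\Hs\varphi>0$ and $D(g_0+\Hs\varphi)\leq B\,D(g_0)$, then $\osc\varphi\leq C(g_0,B)$.
\item \textup{(\cite[\S4.2]{BS})} If $\tau<\tau^*$, then along HKT Ricci flow $\log(D(g_t)/D(g_0))$ is bounded on $M\times[0,\tau)$, while $\tr_{g_0}g_t$ is not.
\item \textup{(\cite[\S\S3--4]{BGV})} For $F\in C^\infty(M)$, consider the maximal solution of
\begin{equation}\label{f:PqMA}
\dot\varphi=\log\frac{D(g_t)}{D(g_0)}-F,\qquad g_t=g_0+\Hs\varphi,\qquad\varphi(0)=0 .
\end{equation}
Then $\dot\varphi$ and $\osc\varphi$ are uniformly bounded. If $\tr_{g_0}g_t$ is also uniformly bounded, then the solution is global, and $\varphi$ minus its mean converges smoothly to a solution of \eqref{f:qMA}.
\end{enumerate}
\end{thm}

\noindent The last assertion is what the proof of \cite[Theorem 1.1]{BGV} shows, since the hyperK\"ahler hypothesis enters there only in the bound for the trace.

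\subsection{Diagonal Hopf manifolds}

We regard $\HH^n$ as a right $\HH$-module with basis $\mathbf e_1,\dots,\mathbf e_n$, and identify objects on $M_k$ with $\gamma$-invariant ones on $\HH^n\setminus\{0\}$. Define $N>0$ and $\kappa$ by
\[
\sum_j|q_j|^2N(q)^{-2k_j}=1,\qquad\qquad\kappa=2(k_1+\dots+k_n).
\]
The dilations $\gamma_\lambda=\mathrm{diag}(\lambda^{k_j})$ satisfy $N\circ\gamma_\lambda=\lambda N$.

\begin{lem}\label{l:N}
The tensor $g_*=\Hs\log N$ is an HKT metric on $M_k$, and for every $s>0$,
\[
\Hs(N^{-s})\leq\tfrac12s(s-2)N^{-s}g_* .
\]
\end{lem}

\begin{proof}
By dilation it suffices to work at a point with $N=|q|=1$. Put $\ell=\log N$, $E=(k_jq_j)_j$ and $W=\sum k_j|q_j|^2\geq1$. Differentiating the definition of $N$ along a straight line gives
\[
W\,d\ell(X)=\langle q,X\rangle,\qquad W\,\nabla^2\ell(X,X)=|X|^2-4\,d\ell(X)\langle E,X\rangle+2|E|^2d\ell(X)^2 .
\]
Let $p=(\sum_\mu d\ell(X_\mu)^2)^{1/2}$, so that $Wp\leq|X|$. Summing over the $X_\mu$,
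\[
4W g_*(X,X)\geq4|X|^2-4p|E||X|+2p^2|E|^2\geq2|X|^2 .
\]
Hence $g_*>0$ and $p^2\leq2g_*(X,X)$. Finally $N^s\Hs(N^{-s})(X,X)=-s\,g_*(X,X)+\frac14s^2p^2$.
\end{proof}

Since $g_*$ is dilation invariant, it is uniformly equivalent to $\sum N^{-2k_j}|dq_j|^2$, and $N^\kappa D(g_*)$ is a positive function on $M_k$.

\begin{lem}\label{l:potential}
For $n\geq2$, every HKT metric on $M_k$ equals $mg_*+\Hs\varphi$ for some $m>0$ and $\varphi\in C^\infty(M_k)$.
\end{lem}

\begin{proof}
Lift the metric $g$ to $\HH^n\setminus\{0\}$. By invariance its components are bounded at infinity, and their derivatives of order at most two are $O(N^{-4k_n})$ near $0$. The volume of $\{N\leq r\}$ is $cr^{2\kappa}$ and $2\kappa>4k_n$, so $g\in W^{2,1}_{loc}(\HH^n)$. Let $f$ be the Euclidean real trace of $g$. Local potentials show that $\Delta g=\Hs f$ away from the origin, and hence as distributions on $\HH^n$.

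Choose a tempered distribution $u$ with $\Delta u=f$. It is smooth away from $0$. The tensor $\Hs u-g$ is harmonic and tempered, hence polynomial. Near a point $q\neq0$ it is the quaternionic Hessian of a smooth function, and therefore also of a Taylor polynomial of that function. Subtracting this polynomial, we may assume $\Hs u=g$.

Now $u\circ\gamma-u$ is tempered and lies in $\ker\Hs$, so it is a polynomial. The map $\gamma^*$ is diagonalizable on polynomials, preserves $\ker\Hs$, and fixes only the constants. After subtracting a polynomial in $\ker\Hs$ from $u$, we thus have $u\circ\gamma-u=ma$ for some $m\in\mathbb R$. Then $\varphi=u-m\log N$ is invariant, and at a maximum of $\varphi$ we see that $m>0$.
\end{proof}

It follows that the flow starting at $g_0=mg_*+\Hs\varphi_0$ is $g_t=\Hs u$, where
\begin{equation}\label{f:hopfflow}
u=(m-\kappa t)\log N+\varphi,\qquad\dot\varphi=\log\big(N^\kappa D(g_t)\big),\qquad\varphi(0)=\varphi_0 .
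\end{equation}
Equivalently $\dot u=\log D(\Hs u)$. Moreover $\tau^*=m/\kappa$.

\section{Formation of singularities}

This section contains the proof of Theorem \ref{t:counter}, so we assume $n\geq 2$ and $\kappa>4n$. We first construct a barrier which bounds the volume form of a smooth metric from below at a certain point. Both parts of the theorem are then deduced from this bound.

\subsection{The barrier}

Write $q=(x,y)\in\HH\times\HH^{n-1}$ and $\hat x=x/|x|\in S^3$. The function $N/|x|$ is invariant and at least $1$, with equality on the Hopf surface $\{y=0\}$. Since $\kappa>4n$, and hence $k_n>2$, we may fix $0<\beta<2<s<s'$ so close to $2$ that
\begin{equation}\label{f:exponents}
\kappa\geq s+2+(n-1)\Big(1+\frac2\beta\Big)s',\qquad\qquad2k_n>s+\frac{2s}\beta .
\end{equation}

On $S^3\setminus\{\pm1\}$ the function $\Gamma=|\operatorname{Im}\hat x|^{-1/2}$ satisfies $\Delta_{S^3}\Gamma=\frac34\Gamma-\frac14\Gamma^5$, so $\Delta_{S^3}\Gamma+s(s-2)\Gamma$ is bounded above. Hence for a small constant $\epsilon_1\in(0,1)$, the function $\sigma=1-\epsilon_1\Gamma$ satisfies
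\[
\Delta_{S^3}\sigma+s(s-2)\sigma\geq\tfrac12s(s-2),\qquad\sigma(i)>0 .
\]
The set $\Sigma=\{\sigma\geq-1\}$ is a compact proper subset of $S^3$. Given $R>1$, put $P=3R^{\beta k_n}$ and
\[
\mathcal U=\{|x|\geq1,\ N\leq R|x|\},\qquad w=\sigma(\hat x)|x|^{-s}+|x|^{-s'}-P|y|^{-\beta},
\]
with $w=-\infty$ where $y=0$ or $x$ is real. On $\mathcal U$ we have $|y|\leq N^{k_n}\leq(R|x|)^{k_n}$. Consequently, on $\mathcal U$,
\begin{equation}\label{f:wbounds}
w\leq2|x|^{-s},\qquad\text{and}\qquad w<0\ \text{ if }\ |x|=1\ \text{ or }\ \hat x\notin\Sigma .
\end{equation}
Computing in polar coordinates in $x$ and in $y$, we find that wherever $w$ is finite,
\begin{equation}\label{f:wHess}
\Hs w\geq\tfrac18s(s-2)|x|^{-s-2}|dx|^2+\tfrac14P\beta(2-\beta)|y|^{-\beta-2}|dy|^2 .
\end{equation}

The group $\Sp(1)^{n-1}$ acts on $q_2,\dots,q_n$ by left multiplication, preserving $N$ and the hypercomplex structure. We call the functions it fixes \emph{symmetric}. For $u=m\log N+\varphi$ with $\varphi\in C^\infty(M_k)$, define
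\[
h_u(x,y)=u(x,y)-u(x,0),\qquad\qquad\mathcal M(u)=\sup_{\mathcal U}\,(w-h_u).
\]
Note that $h_u$ is $\gamma$-invariant, whereas $w$ is not.

\begin{prop}\label{p:barrier}
There is $c_0=c_0(R)\in(0,1)$ with the following property. Suppose that $\Hs u>0$, that $\varphi$ is symmetric, and that $m\log R\geq\osc\varphi+2$. Then $\mathcal M(u)>0$, the supremum is attained, and at any point where it is attained,
\[
\hat x\in\Sigma,\qquad N^\kappa D(\Hs u)\geq c_0 .
\]
\end{prop}

\begin{proof}
For fixed $x\neq0$, the function $u$ is radial and subharmonic in each of $q_2,\dots,q_n$, so $h_u\geq0$. As $h_u$ is smooth, invariant and even in $y$, we also have
\[
h_u(x,0,\dots,0,q_n)\leq C_u|q_n|^2|x|^{-2k_n}\qquad\text{when }|q_n|\leq|x|^{k_n}.
\]
Take such points with $\hat x=i$ and $|q_n|^\beta=2P|x|^s/\sigma(i)$, and let $|x|\to\infty$. Then $w\geq\frac12\sigma(i)|x|^{-s}$. By \eqref{f:exponents} these points eventually lie in $\mathcal U$, and $h_u=O(|x|^{2s/\beta-2k_n})=o(|x|^{-s})$. Hence $\mathcal M(u)>0$.

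Since $w-h_u\leq2|x|^{-s}$, the supremum is attained. Let $q=(x,y)$ be a maximum point. There $w>0$, so $y\neq0$, $|x|>1$ and $\hat x\in\Sigma$ by \eqref{f:wbounds}. On $\{N=R|x|\}$ we have $h_u\geq m\log R-\osc\varphi\geq2\geq w$. Thus $q$ is an interior point of $\mathcal U$. The function $(x,y)\mapsto u(x,0)$ is plurisubharmonic, so $\Hs u\geq\Hs w$ at $q$, and \eqref{f:wHess} gives
\begin{equation}\label{f:detlower}
D(\Hs u)\geq c\,|x|^{-s-2}|y|^{-(\beta+2)(n-1)} .
\end{equation}
Here and below $c>0$ is independent of $u$.

We claim that $|y|^{-\beta}\geq c|x|^{-s'}$ at $q$. If $|x|\leq e^a$ this follows from $|y|\leq(R|x|)^{k_n}$. Otherwise $\gamma^{-1}q\in\mathcal U$, and the invariance of $h_u$ gives
\[
w(q)\geq w(\gamma^{-1}q)\geq e^{sa}w(q)+(e^{s'a}-e^{sa})|x|^{-s'}-e^{\beta k_na}P|y|^{-\beta}.
\]
As $w(q)>0$, the claim follows. Inserting it in \eqref{f:detlower}, and using $N\geq|x|\geq1$ and \eqref{f:exponents}, we get
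\[
N^\kappa D(\Hs u)\geq c\,|x|^{\kappa-s-2-(n-1)(1+2/\beta)s'}\geq c .\qedhere
\]
\end{proof}

\subsection{The elliptic equation}

\begin{proof}[Proof of Theorem \ref{t:counter} (2)]
By Lemma \ref{l:potential}, after rescaling and changing $\varphi$ and $F$ by fixed functions, we may assume that the metric is $g_*$. Choose a symmetric $f\in C^\infty(M_k)$ with $f\geq 0$, $f\not\equiv0$, supported in the open set $\{x\neq0,\ \hat x\notin\Sigma\}$. Let $e^F=f+\delta$ with $0<\delta\leq1$, and suppose that $(\varphi,b)$ is a solution. By the strong maximum principle $\varphi$ is unique up to a constant, so it is symmetric.

The kernel of the adjoint of $\Delta_{g_*}$ is spanned by a positive function. Hence there is a smooth positive probability measure $dV$ with $\int\Delta_{g_*}\psi\,dV=0$ for all $\psi$. The arithmetic-geometric mean inequality gives
\[
e^{b/n}\int f^{1/n}\,dV\leq\frac1n\int\tr_{g_*}(g_*+\Hs\varphi)\,dV=1 .
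\]
So $e^b\leq C$, and then $\osc\varphi\leq C$ by Theorem \ref{t:known} (1), with $C$ independent of $\delta$. Fix $R$ with $\log R\geq C+2$. Applied to $u=\log N+\varphi$, Proposition \ref{p:barrier} produces a point where $f=0$ and
\[
c_0\leq N^\kappa D(\Hs u)=e^b\delta\,N^\kappa D(g_*)\leq C'\delta .
\]
This is false for small $\delta$.
\end{proof}

\subsection{Initial data}

For the flow we need initial metrics for which $\mathcal M$ is small, and whose volume form along $\{y=0\}$ quickly becomes small. Choose a compact set $\Sigma'\neq S^3$ containing $\Sigma$ in its interior. Solving a Poisson equation on $S^3$, choose a smooth $\chi\geq0$ such that $\Delta_{S^3}\chi+2\geq0$, with equality on $\Sigma'$. Then
\[
p(x)=\log|x|+\chi(\hat x)
\]
is subharmonic on $\HH\setminus\{0\}$, and harmonic where $\hat x\in\Sigma'$. Put
\[
C_1=\max\chi+2(1-e^{-sa})^{-1}+2,\qquad O=\{x\neq0,\ \hat x\notin\Sigma,\ N<e|x|\}.
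\]

\begin{lem}\label{l:data}
Suppose $\log R>C_1+1$. For every $\eta\in(0,1)$ there is a symmetric $\psi_\eta\in C^\infty(M_k)$ with $|\psi_\eta|\leq C_1$, such that $U=\log N+\psi_\eta$ is plurisubharmonic and
\begin{enumerate}
\item $U=p$ on $O$ and on $\{y=0\}$,
\item $h_U\geq w-2\eta$ on $\mathcal U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a smooth convex nondecreasing function, vanishing on $[-\infty,\eta]$, with $z-2\eta\leq f(z)\leq\max\{z,0\}$. By \eqref{f:wbounds}, $f(w)$ has compact support in $\mathcal U$, away from $\{|x|=1\}$ and from the poles of $w$. Its extension by zero to $\{N\leq R|x|\}$ is smooth and plurisubharmonic. On this set consider the locally finite sum
\[
H=\sum_{j\in\mathbb Z}f(w)\circ\gamma^j .
\]
It is invariant, symmetric and plurisubharmonic, and it vanishes where $y=0$ or $\hat x\notin\Sigma$. Moreover $0\leq H\leq2(1-e^{-sa})^{-1}$, and $H\geq w-2\eta$ on $\mathcal U$.

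Let $\widetilde{\max}$ be a regularized maximum. Thus it is smooth, convex and nondecreasing, commutes with adding constants, lies between $\max$ and $\max+1$, and equals $\max$ when its arguments differ by at least $1$. Set
\[
U=\widetilde{\max}\,(p+H,\ \log N-2).
\]
We have $\log|x|\leq p+H\leq\log|x|+C_1-2$. Hence $U=p+H$ where $N\leq e|x|$, and $U=\log N-2$ near $\{N=R|x|\}$. Extend $U$ by $\log N-2$ to all of $\HH^n\setminus\{0\}$. Then $|U-\log N|\leq C_1$ and (1) holds. Item (2) follows from $h_U\geq H$.
\end{proof}

We run the flow \eqref{f:hopfflow} with $m=1$ and $\varphi_0=(1-\eta)\psi_\eta$. The tensor $g_0=(1-\eta)\Hs U+\eta g_*$ is an HKT metric, $\tau^*=1/\kappa$, and $\varphi$ stays symmetric by uniqueness.

We only consider times $t\leq1/(2\kappa)$. Then $g_t\leq g_*$ at a spatial maximum of $\varphi$, and $g_t\geq\frac12g_*$ at a spatial minimum. So $|\varphi|\leq C_2$, with $C_2$ independent of $R$ and $\eta$. We now fix $R$ with $\log R>\max\{C_1+1,\,4C_2+4\}$. Proposition \ref{p:barrier} then applies to $u(t)$ at each such time at which the flow exists.

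\begin{lem}\label{l:shorttime}
For each $\Lambda>0$ there are $t_1\in(0,1/(2\kappa))$ and $C$, independent of $\eta$, such that for $0<t\leq t_1$ with $t<\tau$:
\begin{enumerate}
\item $\varphi-\varphi_0\geq nt\log t-Ct$ on $M_k$,
\item $\varphi-\varphi_0\leq2C_1\eta-\Lambda t$ on $\{y=0\}$,
\item $\dot\varphi\leq2C_1\eta/t+n-\Lambda$ on $\{y=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (1) and (3) use standard devices from K\"ahler-Ricci flow (cf.\ \cite{GZ}). For (1), let $\underline\varphi=(1-2\kappa t)\varphi_0+nt\log t-Ct$. Then
\[
(1-\kappa t)g_*+\Hs\underline\varphi=(1-2\kappa t)g_0+\kappa tg_*\geq\kappa tg_* .
\]
As $|\varphi_0|\leq C_1$, the function $\underline\varphi$ is a strict subsolution of \eqref{f:hopfflow} for $C$ large. Hence $\varphi\geq\underline\varphi$, which gives (1).

For (2), consider the compact subset $Y=\{y=0,\ \hat x\notin\operatorname{int}\Sigma'\}$ of $O\subset M_k$. Interpolate inside $O$ between $p-\log N$ and the constant $C_1$. This gives $\psi\in C^\infty(M_k)$ with $\psi\geq\psi_\eta$ for all $\eta$, and with $\psi=p-\log N$ on a neighborhood $O'$ of $Y$. Choose $\Lambda'>0$ such that $\log(N^\kappa D(g))<\Lambda'$ whenever $0<g\leq2g_*+\Hs\psi$. Then choose $f\in C^\infty(M_k)$ with $f\geq-\Lambda$, $f=-\Lambda$ on $Y$, and $f\geq\Lambda'$ outside $O'$. We claim that, for $t_1$ small,
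\begin{equation}\label{f:upper}
\varphi\leq\psi+tf+C_1\eta .
\end{equation}
This holds at $t=0$. If it fails, then $\varphi-\psi-tf$ has a spacetime maximum at a positive time. There
\[
\log(N^\kappa D(g_t))=\dot\varphi\geq f,\qquad 0<g_t\leq g_*+\Hs\psi+t\,\Hs f .
\]
Outside $O'$ this is impossible once $t_1\Hs f\leq g_*$. On $O'$ the tensor $g_*+\Hs\psi=\Hs p$ has quaternionic rank at most one, so $N^\kappa D(g_t)\leq C_ft^{n-1}<e^{-\Lambda}$ for $t_1$ small. This proves \eqref{f:upper}.

In particular $\varphi-\chi\leq C_1\eta-\Lambda t$ on $Y$. On the rest of the Hopf surface $\{y=0\}$ the function $p$ is harmonic, so
\[
\varphi-\chi=u-p+\kappa t\log|x|
\]
is strictly subharmonic in $x$. Its maximum over the Hopf surface is therefore attained on $Y$. Since $\varphi_0=(1-\eta)\chi\geq\chi-C_1\eta$ on $\{y=0\}$, item (2) follows.

Finally, $\square\dot u=0$ and $\square(u-u(0))=\dot u-n+\tr_{g_t}g_0$. The invariant function
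\[
t\dot\varphi-\varphi+\varphi_0-nt=t\dot u-u+u(0)-nt
\]
vanishes at $t=0$, and applying $\square$ to it gives $-\tr_{g_t}g_0<0$. So it is nonpositive, and (3) follows from (2).
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

\begin{proof}[Proof of Theorem \ref{t:counter} (1)]
By Lemma \ref{l:potential} and parabolic rescaling, it suffices to show that $\tau\to0$ as $\eta\to0$ for the flows above. Apply Lemma \ref{l:shorttime} with
\[
\Lambda=2C_1+n+\kappa\log R-\log c_0+2 .
\]
Let $\eta<t_1$ be small and assume $\tau>\eta$. Write
\[
h=h_{u(t)}=(1-\kappa t)\log(N/|x|)+\varphi(x,y)-\varphi(x,0),\qquad\mathcal M(t)=\mathcal M(u(t)).
\]
The function $\mathcal M(t)$ is continuous, and it is positive by Proposition \ref{p:barrier}. Lemma \ref{l:data} gives $\mathcal M(0)\leq(2+2C_1)\eta$. Items (1) and (2) of Lemma \ref{l:shorttime} then give
\[
\mathcal M(\eta)+\eta\leq C\eta\log(1/\eta).
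\]

We claim that $\mathcal M(t)+t\leq\mathcal M(\eta)+\eta$ whenever $\eta\leq t\leq t_1$ and $t<\tau$. If not, $w-h+t$ attains its maximum over some $\mathcal U\times[\eta,T]$, $T\leq t_1$, at a point $(x,y)$ and a time $t>\eta$. There $\del_th\leq1$. On the other hand $\dot\varphi(x,y)\geq\log c_0$ by Proposition \ref{p:barrier}, so Lemma \ref{l:shorttime} (3) yields
\begin{align*}
\del_th&=-\kappa\log(N/|x|)+\dot\varphi(x,y)-\dot\varphi(x,0)\\
&\geq-\kappa\log R+\log c_0-(2C_1+n-\Lambda)=2 .
\end{align*}
This proves the claim. Since $\mathcal M(t)>0$, every such $t$ satisfies $t<C\eta\log(1/\eta)$. Once the right side is less than $t_1$, we conclude that $\tau\leq C\eta\log(1/\eta)$.
\end{proof}

\section{Second order estimates}

We now prepare the positive results. We show that the length of a vector in the evolving metric is a subsolution of the heat equation, and we construct supersolutions to compare it with. Nothing here requires $\nabla$ to be flat.

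\subsection{Curvature identities}

\begin{lem}\label{l:identities}
For an HKT metric $g$ and tangent vectors $V,X$,
\begin{enumerate}
\item $(\nabla_Xg)(V,V)=\sum_\mu(\nabla_{V_\mu}g)(V_\mu,X)$,
\item $\sum_\mu(\nabla^2_{V_\mu,V_\mu}g)(X,X)=\sum_\nu(\nabla^2_{X_\nu,X_\nu}g)(V,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
The curvature $R^\nabla$ commutes with $I,J,K$ and is of type $(1,1)$ for each of them (cf.\ \cite{Sol}). Hence
\begin{equation}\label{f:curv1}
R^\nabla(V,IV)+R^\nabla(JV,KV)=0,
\end{equation}
and likewise after cyclically permuting $I,J,K$. The first Bianchi identity gives
\[
R^\nabla(V,X)V+R^\nabla(IV,X)IV=-IR^\nabla(V,IV)X .
\]
Adding the same identity for $JV$ and using \eqref{f:curv1}, we obtain
\begin{equation}\label{f:curv2}
\sum_\mu R^\nabla(V_\mu,X)V_\mu=0 .
\end{equation}
Write $g=\Hs u$ locally, and let the first slot of $\nabla^lu$ be the outermost derivative. By \eqref{f:curv2},
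\begin{equation}\label{f:third}
\sum_\mu\nabla^3u(X,V_\mu,V_\mu)=\sum_\mu\nabla^3u(V_\mu,X,V_\mu)=\sum_\mu\nabla^3u(V_\mu,V_\mu,X).
\end{equation}
The right side of (1) is $\frac14\sum_L\sum_\mu\nabla^3u(V_\mu,LV_\mu,LX)$, with $L\in\{1,I,J,K\}$. By \eqref{f:third}, the term $L=1$ is the left side of (1). For $L=I$,
\[
\sum_\mu V_\mu\otimes IV_\mu=V\otimes IV-IV\otimes V+JV\otimes KV-KV\otimes JV,
\]
so this term vanishes by the Ricci identity and \eqref{f:curv1}. The same holds for $J$ and $K$, which proves (1).

Since $I,J,K$ are parallel, we may differentiate \eqref{f:third}. The two sides of (2) then become
\[
\tfrac14\sum_{\mu,\nu}\nabla^4u(V_\mu,X_\nu,V_\mu,X_\nu)\qquad\text{and}\qquad\tfrac14\sum_{\mu,\nu}\nabla^4u(X_\nu,V_\mu,V_\mu,X_\nu).
\]
Their difference is
\[
-\tfrac14\sum_{\mu,\nu}\Big(\nabla^2u\big(R^\nabla(V_\mu,X_\nu)V_\mu,X_\nu\big)+\nabla^2u\big(V_\mu,R^\nabla(V_\mu,X_\nu)X_\nu\big)\Big),
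\]
which vanishes by \eqref{f:curv2}.
\end{proof}

The square root in the next lemma comes from Alesker \cite{Ale}, who treated the trace with respect to a flat metric. A version for the trace with respect to a hyperK\"ahler metric is in \cite[\S3]{GV}.

\begin{lem}\label{l:sqrt}
Let $g$ be HKT. Extend $0\neq V\in T_pM$ by parallel transport along the Obata geodesics from $p$, and put $\lambda=g(V,V)$. Then at $p$,
\[
\Delta_g\sqrt\lambda\geq\frac{\Rc(g)(V,V)}{2\sqrt\lambda}.
\]
In particular $\square\sqrt\lambda\leq0$ at $p$ along HKT Ricci flow.
\end{lem}

\begin{proof}
We may assume $\lambda(p)=1$. Put $A_\mu=\nabla_{V_\mu}g$, and let $\|\cdot\|$ be the real tensor norm of $g$. At $p$ we have $d\lambda(X)=(\nabla_Xg)(V,V)$ and $\nabla^2\lambda(X,X)=(\nabla^2_{X,X}g)(V,V)$. Differentiating $\theta=\tr_g\nabla g$ and using Lemma \ref{l:identities} (2) gives
\[
\Rc(g)(V,V)=\tfrac14\sum_\mu\tr_g\nabla^2_{V_\mu,V_\mu}g-\tfrac1{16}\sum_\mu\|A_\mu\|^2=\Delta_g\lambda-\tfrac1{16}\sum_\mu\|A_\mu\|^2 .
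\]
Since $\Delta_g\sqrt\lambda=\frac12\Delta_g\lambda-\frac1{16}\|d\lambda\|^2$, it remains to show that $2\|d\lambda\|^2\leq\sum\|A_\mu\|^2$.

Let $a_\mu=A_\mu(V,V)=d\lambda(V_\mu)$, and let $b_\mu$ be the restriction of $A_\mu(V_\mu,\cdot)$ to the orthogonal complement of $V_0,\dots,V_3$. As $A_\mu$ is symmetric and invariant under $I,J,K$, we have $\|A_\mu\|^2\geq4a_\mu^2+8\|b_\mu\|^2$. By Lemma \ref{l:identities} (1),
\[
\|d\lambda\|^2=\sum_\mu a_\mu^2+\Big\|\sum_\mu b_\mu\Big\|^2\leq\sum_\mu\big(a_\mu^2+4\|b_\mu\|^2\big).\qedhere
\]
\end{proof}

\subsection{Supersolutions}

A concave function of the potential can compensate for a small failure of $\Hs\rho\leq 0$. A weight of this kind also appears in \cite{GV}.

\begin{lem}\label{l:super}
Let $\bar g$ be a fixed hyperHermitian metric and put $\mathcal T=\tr_{g_t}\bar g$. Given $B,Z,C_0>0$ and $A\geq2B^2$, set
\[
\xi(z)=2-e^{-A(z+Z)},\qquad\epsilon_0=\tfrac18Ae^{-2AZ}.
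\]
Suppose that at some point a time-independent function $\rho>0$ and a function $\zeta$ satisfy
\[
|d\log\rho|_{\bar g}\leq B,\qquad\Hs\rho\leq\epsilon_0\rho\,\bar g,\qquad|\zeta|\leq Z,\qquad\square\zeta\geq\mathcal T-C_0 .
\]
Then at that point $1\leq\xi(\zeta)\leq2$ and $\square(\rho\,\xi(\zeta))\geq(\epsilon_0\mathcal T-AC_0)\,\rho\,\xi(\zeta)$.
\end{lem}

\begin{proof}
Let $\langle\cdot,\cdot\rangle=\frac14g_t^{-1}$ on $1$-forms, so that $\langle d\log\rho,d\log\rho\rangle\leq B^2\mathcal T$. We have $\xi''=-A\xi'$, and $4\epsilon_0\leq\xi'/\xi\leq A$ on $[-Z,Z]$. Therefore
\begin{align*}
\frac{\square(\rho\xi)}{\rho\xi}&=-\frac{\Delta_{g_t}\rho}\rho+\frac{\xi'}\xi\Big(\square\zeta+A\langle d\zeta,d\zeta\rangle-2\langle d\log\rho,d\zeta\rangle\Big)\\
&\geq-\epsilon_0\mathcal T+\frac{\xi'}\xi\Big(\mathcal T-C_0-\frac{B^2}A\mathcal T\Big)\geq\epsilon_0\mathcal T-AC_0 .\qedhere
\end{align*}
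\end{proof}

\section{Existence results}

Here we prove Theorems \ref{t:hopf} and \ref{t:triangular}. The first needs a preliminary estimate on second differences of the potential, whereas the second follows directly from the previous section.

\subsection{An estimate for spherical means}

Consider the flow \eqref{f:hopfflow} on $M_k$, $n\geq 2$, and assume $\tau<\tau^*$. By Theorem \ref{t:known} (2), $\varphi$ and $\dot\varphi$ are bounded on $[0,\tau)$, and $m-\kappa t\geq m_0>0$. Constants are uniform on $[0,\tau)$ unless marked otherwise.

Fix $j$ with $k_j>2$ and put $V=\mathbf e_j$. With $dz$ the Haar probability measure on $\Sp(1)$, let
\[
S(q,r)=\int u(q+Vzr)\,dz .
\]
If $q_1\neq0$, then the line $q+V\HH$ misses the origin and $u$ is strictly subharmonic on it. Thus $r^3\del_rS$ starts at $0$ and has positive derivative. It is unbounded because $S\to\infty$ as $r\to\infty$. So $r\mapsto S+r^{-2}$ has a unique critical point $r(q)$, which is a nondegenerate minimum, and
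\[
v(q)=\min_{r>0}\big(S(q,r)+r^{-2}\big)\geq u(q)
\]
is smooth in $(q,t)$ on $\{q_1\neq0\}$. This is a quaternionic form of Kiselman's Legendre transform \cite{Kis}. The complex version was used for H\"older estimates in \cite{DDGHKZ}.

\begin{lem}\label{l:legendre}
On $\{q_1\neq0\}$ one has $\square(v-u)\leq0$.
\end{lem}

\begin{proof}
Fix a time and a point $q^0$, and put $r_0=r(q^0)$. Let $\ell:\HH^n\to\HH$ be the right $\HH$-linear map whose real part is $dr$ at $q^0$, and set $l(q)=r_0+\ell(q-q^0)$. Then $|l(q)|=r(q)+O(|q-q^0|^2)$. Since $r(q)$ is a critical point,
\[
v(q)=\int u\big(q+Vz\,l(q)\big)\,dz+|l(q)|^{-2}+O(|q-q^0|^4).
\]
The function $|l|^{-2}$ lies in $\ker\Hs$, because $|\cdot|^{-2}$ is harmonic on $\HH\setminus\{0\}$. The map $q\mapsto q+Vz\,l(q)$ is quaternionic affine, and its linear part $T_z$ has real determinant $|1+z\ell(V)|^4$. Hence at $q^0$,
\[
\Hs v=\int T_z^*\big(g_t(q^0+Vzr_0)\big)\,dz>0 .
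\]
By concavity of $\log D$,
\[
\log D(\Hs v)\geq\int\dot u(q^0+Vzr_0)\,dz+2\int\log|1+z\ell(V)|\,dz .
\]
The first integral is $\dot v$. The second is nonnegative, as $\log|\cdot|$ is subharmonic on $\HH$. Using concavity again,
\[
\dot v-\dot u\leq\log D(\Hs v)-\log D(g_t)\leq\tr_{g_t}(\Hs v-g_t)=\Delta_{g_t}(v-u).\qedhere
\]
\end{proof}

\begin{prop}\label{p:means}
There are $\delta>0$ and $C$ such that
\[
0\leq S(q,r)-u(q)\leq CN(q)^{-2-\delta}\qquad\text{whenever }N(q)\geq C\text{ and }r\leq N(q).
\]
\end{prop}

\begin{proof}
The function $\zeta=\varphi/m_0$ is bounded and satisfies $\square\zeta\geq\tr_{g_t}g_*-C_0$. By Lemma \ref{l:N}, Lemma \ref{l:super} applies with $\bar g=g_*$ and $\rho=N^{-2-\delta}$, provided $0<\delta<k_j-2$ is small enough. So for a suitable $C'$,
\[
\Xi=e^{C't}N^{-2-\delta}\xi(\zeta)\qquad\text{satisfies}\qquad\square\Xi>0 .
\]

By dilation there is $c>0$ such that $N(q+Vzr)/N(q)\in[\frac12,2]$ when $r\leq cN(q)^{k_j}$. Testing the minimum with $r=c$ shows that $v-u\leq C$ on $\{N=1\}$. Now fix $T<\tau$. For $t\leq T$ and $r\leq cN^{k_j}$, smoothness and invariance of $g_t$ give $S-u\leq C_Tr^2N^{-2k_j}$. Testing with $r=cN^{k_j/2}$ shows that $v-u\leq C_TN^{-k_j}$ on $\{N\geq1\}$. At $t=0$ this holds with a constant independent of $T$.

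Hence there is $C$, independent of $T$, with the following property. For every $\epsilon>0$, the function
\[
v-u-C\,\Xi-\epsilon|q_1|^{-2}\qquad\text{on }\{N\geq1,\ q_1\neq0\}\times[0,T]
\]
is negative at $t=0$, on $\{N=1\}$, for $N$ large, and for $|q_1|$ small. It is a strict subsolution by Lemma \ref{l:legendre}, so it is nonpositive. Letting $\epsilon\to0$ and $T\to\tau$, we get
\[
\big(S(q,r(q))-u(q)\big)+r(q)^{-2}\leq CN^{-2-\delta}.
\]
Both terms on the left are nonnegative. Thus $r(q)\geq N$ for $N$ large, and the claim follows because $S$ increases with $r$. The case $q_1=0$ follows by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{t:hopf}}

The idea is to smooth $u$ at a small fixed scale, producing a function whose strict plurisubharmonicity is much larger than its distance from $u$. The balance between the two is the one behind the critical exponent for the real Monge-Amp\`ere equation (cf.\ \cite{Urb}).

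\begin{proof}[Proof of Theorem \ref{t:hopf}]
Suppose $\tau<\tau^*$ and let $\lambda_j=g_t(\mathbf e_j,\mathbf e_j)$. By Theorem \ref{t:known} (2), it is enough to bound the invariant functions $N^{2k_j}\lambda_j$ on $[0,\tau)$. Lemma \ref{l:sqrt} gives $\square\sqrt{\lambda_j}\leq0$. So if $\Xi>0$ and $\square\Xi>0$, then $\sqrt{\lambda_j}/\Xi$ has no interior maximum at a positive time.

If $k_j\leq2$, Lemma \ref{l:N} allows us to take $\Xi=e^tN^{-k_j}$, and we obtain
\begin{equation}\label{f:slow}
\lambda_j\leq CN^{-2k_j}\qquad(k_j\leq2).
\end{equation}

To treat the other indices, fix $\delta$ such that Proposition \ref{p:means} holds for all of them. Let $R$ be large, and let $\mathcal A=\{R\leq N\leq e^{3a}R\}$. Constants are independent of $R$ unless marked. Fix a radial mollifier $\omega$ on $\HH$ supported in the ball of radius $\frac12$. Let $\tilde u$ be obtained from $u$ by convolving with $\omega_R=R^{-4}\omega(\cdot/R)$ in every variable $q_j$ with $k_j>2$. Near $\mathcal A$, translations of size $R$ in these variables change $N$ by a factor tending to $1$ as $R\to\infty$. Applying Proposition \ref{p:means} one variable at a time, we find on $\mathcal A$
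\[
0\leq\tilde u-u\leq\eta:=CR^{-2-\delta}.
\]
The function $\Delta\omega_R$ is radial, has integral zero, and has $L^1$ norm $CR^{-2}$. So the same proposition gives
\[
\Hs\tilde u(\mathbf e_j,\mathbf e_j)\leq CR^{-2}\eta\leq CR^{-4}\qquad(k_j>2).
\]
The bound \eqref{f:slow} passes to $\Hs\tilde u$. By concavity of $\log D$, so does the bound $D(g_t)\geq cN^{-\kappa}$.

On $\mathcal A$, the metric $g_*$ is uniformly equivalent to the one for which the frame $R^{k_j}\mathbf e_j$ is orthonormal. In this frame $\Hs\tilde u$ is positive, has $D\geq c$, and has diagonal entries at most $CR^{2\max\{k_j-2,0\}}$. By Hadamard's inequality for the cofactors and the hypothesis on the weights,
\begin{equation}\label{f:strict}
\Hs\tilde u\geq c_1R^{-2\sum_j\max\{k_j-2,0\}}g_*\geq c_1R^{-2}g_*\qquad\text{on }\mathcal A .
\end{equation}

Fix a smooth $f:[1,e^{3a}]\to[0,2]$ which vanishes on $[e^a,e^{2a}]$ and equals $2$ at both endpoints. Define
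\[
\zeta=2c_1^{-1}R^2\big(u-\tilde u+\eta f(N/R)\big)\qquad\text{on }\mathcal A .
\]
Then $|\zeta|\leq Z:=CR^{-\delta}$. Moreover $\zeta>0$ on $\del\mathcal A$, while $\zeta\leq0$ on the fundamental domain $\{e^aR\leq N\leq e^{2a}R\}$. The difference $\del_tu-\del_t\tilde u$ is bounded, $\Hs(f(N/R))\leq Cg_*$, and $R^2\eta\to0$. Hence \eqref{f:strict} gives, for $R$ large,
\[
\square\zeta\geq\tr_{g_t}g_*-C_R .
\]

Let $k_j>2$ and $\rho=N^{-k_j}$, and choose $B$ with $|d\log\rho|_{g_*}\leq B$. Choose $A\geq2B^2$ with $\frac18Ae^{-2}\geq\frac12k_j(k_j-2)$, and then fix $R$ so large that $AZ\leq1$. By Lemmas \ref{l:N} and \ref{l:super}, $\Xi=e^{C't}N^{-k_j}\xi(\zeta)$ satisfies $\square\Xi>0$ on $\mathcal A$ for a suitable $C'$. For $T<\tau$, consider the maximum of
\[
\frac{\sqrt{\lambda_j}}\Xi=e^{-C't}\,\frac{N^{k_j}\sqrt{\lambda_j}}{\xi(\zeta)}\qquad\text{over }\mathcal A\times[0,T].
\]
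The numerator on the right is invariant and $\xi$ is strictly increasing. So the value at a point of $\del\mathcal A$ is smaller than the value at its translate in the fundamental domain. The maximum is therefore attained at $t=0$. This bounds $N^{2k_j}\lambda_j$ independently of $T$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{t:triangular}}

\begin{lem}\label{l:almostparallel}
Under the hypothesis of Theorem \ref{t:triangular}, fix an HKT metric $g_0$. For every $\epsilon>0$ there is a hyperHermitian metric $h$, with vanishing form $\theta$, such that for all $p$ and all $V$ as in Lemma \ref{l:sqrt}, the function $\rho=|V|_h$ satisfies at $p$
\[
|d\log\rho|_{g_0}\leq\epsilon,\qquad\Hs\rho\leq\epsilon\rho\,g_0 .
\]
\end{lem}

\begin{proof}
Choose quaternionic complements $\mathcal F_i=\mathcal F_{i-1}\oplus E_i$. Give $E_i$ the metric $h_i$ and the connection of $\mathcal F_i/\mathcal F_{i-1}$, and let $\nabla^0$ be the direct sum connection. Then $\nabla=\nabla^0+\Theta$, where each $\Theta_X$ maps $\mathcal F_i$ into $\mathcal F_{i-1}$. The metric $h=\bigoplus\delta^{-2i}h_i$ is $\nabla^0$-parallel, and $\tr_h\nabla h=0$ because $\Theta_X$ is trace free.

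A bounded endomorphism mapping each $\mathcal F_i$ into $\mathcal F_{i-1}$ has operator norm $O(\delta)$ with respect to $h$. Along an Obata geodesic $c$ from $p$ with $g_0$-unit initial velocity,
\[
\nabla^0_{\dot c}V=-\Theta_{\dot c}V,\qquad\nabla^0_{\dot c}\nabla^0_{\dot c}V=\big(\Theta_{\dot c}^2-\nabla^0_{\dot c}(\Theta_{\dot c})\big)V .
\]
Both endomorphisms are of this type. So the first two derivatives of $\rho$ along $c$ at $p$ are $O(\delta)\rho$, uniformly in $p$ and $V$. It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:triangular}]
Let $\varphi$ solve \eqref{f:PqMA}, let $\zeta$ be $\varphi$ minus its mean, and put $\mathcal T=\tr_{g_t}g_0$. By Theorem \ref{t:known} (3), we have $|\zeta|\leq Z$, $\square\zeta\geq\mathcal T-C_0$ and $D(g_t)\leq CD(g_0)$, uniformly in time. Take $\xi$ and $\epsilon_0$ from Lemma \ref{l:super} with $\bar g=g_0$, $B=1$ and $A=2$. Take $h$ from Lemma \ref{l:almostparallel} with $\epsilon=\min\{1,\epsilon_0\}$. On nonzero tangent vectors consider the scale invariant function
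\[
Q(V,t)=\frac{\sqrt{g_t(V,V)}}{|V|_h\,\xi(\zeta)} .
\]
Suppose that its maximum over a time interval $[0,T]$ is attained at $V\in T_pM$ and $t>0$. Extend $V$ as in Lemma \ref{l:sqrt}. Since $\del_tg=\Rc(g)-\Rc(g_0)-\Hs F$, that lemma gives $\square\sqrt\lambda\leq Cg_0(V,V)/\sqrt\lambda$ at $p$. At the maximum we therefore have
\[
\epsilon_0\mathcal T-2C_0\leq\frac{\square(\rho\,\xi(\zeta))}{\rho\,\xi(\zeta)}\leq\frac{\square\sqrt\lambda}{\sqrt\lambda}\leq C\,\frac{g_0(V,V)}{g_t(V,V)} .
\]
If $g_t(V,V)\leq g_0(V,V)$, then $Q\leq C$. Otherwise $\mathcal T\leq C$, and the upper bound for $D(g_t)$ gives $g_t\leq Cg_0$ at $p$, so again $Q\leq C$. Hence $\tr_{g_0}g_t$ is uniformly bounded, and Theorem \ref{t:known} (3) proves (1).

For (2), note that $\Rc(h)=0$. With $F=\log(D(h)/D(g_0))$, equation \eqref{f:PqMA} is thus HKT Ricci flow. The limit $g_\infty$ has $D(g_\infty)/D(h)$ constant, so its Lee form vanishes.

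Finally, consider an HKT nilmanifold. By \cite{BDV} its hypercomplex structure is abelian, that is, $[LX,LY]=[X,Y]$ for $L=I,J,K$ and left-invariant $X,Y$. Then $[LX,Y]=-[X,LY]$, so the terms $\mathfrak z_i$ of the ascending central series are quaternionic subspaces. The formula (cf.\ \cite{Sol})
\[
\nabla_XY=\tfrac12\big([X,Y]+I[IX,Y]-J[X,JY]+K[IX,JY]\big)
\]
shows that $\nabla_X\mathfrak z_i\subset\mathfrak z_{i-1}$. Hence the subbundles $\mathcal F_i$ spanned by the $\mathfrak z_i$ are parallel, and so is every left-invariant hyperHermitian metric on $\mathcal F_i/\mathcal F_{i-1}$.
\end{proof}

\end{document}
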